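\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\title[A direct proof of the Oka--Weil theorem for $\cP^S$]
{A direct proof of the Oka--Weil theorem for polynomials with exponents
in a compact convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP^S$ be the ring of polynomials with exponents in the dilates of a
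compact convex set $S\subset\R^n_+$ containing $0$. Sigurðardóttir asked
whether the Oka--Weil theorem for $\cP^S$ holds on every compact
$\cP^S$-convex subset of $\C^n$. Van and Chi proved this for rational
polyhedral cones $\R_+S$, for $n=2$, and in some further cases. We give a
short, self-contained proof for all $S$ and all $n$. A division identity
supplies a Cauchy--Fantappiè kernel with values in the uniform closure of
$\cP^S$, and the theorem follows by integration. The proof does not use
the classical Oka--Weil theorem, Gelfand theory, finite generation or
$L^2$ estimates. As applications we recover the other main theorems of Van
and Chi and obtain rational approximation for every cone.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Oka \cite{Oka} and Weil \cite{Weil}, polynomials
approximate, uniformly on a polynomially convex compact set, every
function that is holomorphic near that set. Weil's method is to write the
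function as an integral whose kernel is visibly a limit of polynomials. In
this paper we show that the method still works when the exponents of the
polynomials are confined to a convex cone.

Throughout, $S\subset\R^n_+$ is a compact convex set containing $0$. We
denote by $\cP^S_m$ the span of the monomials $z^\alpha$ with
$\alpha\in mS\cap\N^n$, and we put $\cP^S=\bigcup_{m\ge0}\cP^S_m$.
Following \cite{Sig}, we call a compact set $K\subset\C^n$
\emph{$S$-convex} if it coincides with its hull
\[
 \widehat K^S=\bigl\{z\in\C^n:\ |p(z)|\le\|p\|_K\ \text{for all }
 p\in\cP^S\bigr\},\qquad \|p\|_K=\sup_K|p| .
\]

Sigurðardóttir \cite[Theorem~1.1]{Sig} used Hörmander's $L^2$ estimates to
prove the Oka--Weil theorem for $\cP^S$ on compact $S$-convex subsets of
$(\C^*)^n$, and she raised the question of sets that meet the coordinate
hyperplanes. Van and Chi \cite[Theorems~1 and~3]{VC} settled it when the
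cone $\R_+S$ is rational polyhedral, when $n=2$, and for some other cones.
In the first case they map $K$ into an affine space by generators of
$\cP^S$, determine the spectrum of the uniform closure of $\cP^S$ by the
classical Oka--Weil theorem, recover the coordinate functions by Gelfand
theory, and apply the classical theorem again. Their other cases require
an exhaustion by finitely generated subrings and, for $n=2$,
Sigurðardóttir's theorem. The general case is left open in
\cite[Remark~4.3]{VC}. We treat all cones by one argument.

\begin{mainthm}\label{thmA}
Let $S\subset\R^n_+$ be any compact convex set containing $0$, and let $f$
be holomorphic near a compact $S$-convex set $K\subset\C^n$. For every
$\varepsilon>0$ there is $p\in\cP^S$ with $\|f-p\|_K<\varepsilon$.
\end{mainthm}

We take one notion from \cite{VC}. A monomial $g$ is \emph{good} if
$g,z_1g,\ldots,z_ng\in\cP^S$, and $U_S$ is the set of points at which some
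good monomial is nonzero. As Van and Chi found, there are good monomials
$g_1,\ldots,g_r$ without a common zero on $K$. Our proof applies the
Cauchy--Fantappiè formula on the graph
\[
 w=(z_1,\ldots,z_n,g_1,\ldots,g_r):
 K\longrightarrow\C^n\times(\C^r\setminus\{0\}).
\]
Let $A$ be the closure of $\cP^S$ in $C(K)$. The kernel of the formula is
built solely from solutions $b_j$ of $\sum_j(\lambda_j-w_j)b_j=1$. It
therefore takes values in $A$ as soon as the $b_j$ do, \emph{whether or
not the $w_j$ belong to $A$}, and an explicit division by good monomials
provides such $b_j$. The formula itself, which we prove, needs only
Stokes' theorem and the mean value property.

Together with its following consequence, Theorem~\ref{thmA} contains
Theorems~1--3 of \cite{VC}. In particular, the conditions shown to be
equivalent in \cite[Theorem~2]{VC} always hold.

\begin{mainthm}\label{thmB}
Let $K\subset\C^n$ be a nonempty compact set.
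\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\cP^S$ is generated by the components of a monomial
map $\Phi:\C^n\to\C^s$. Then $K$ is $S$-convex exactly when $K\subset U_S$
and $\Phi(K)$ is polynomially convex.
\item Let $S$ be arbitrary and let $K$ be $S$-convex. Then
$\|1-\sum_kg_kq_k\|_K<1$ for finitely many good monomials $g_k$ and
suitable $q_k\in\cP^S$. There are $p_0,\ldots,p_n\in\cP^S$ and
$c_j>\|p_j\|_K$ such that $\bigcap_j\{|p_j|<c_j\}$ is bounded, and the
hull of $K$ with respect to some finitely generated monomial subalgebra of
$\cP^S$ is compact.
\end{enumerate}
\end{mainthm}

By Gordan's lemma \cite[Proposition~1.2.17]{CLS}, a map $\Phi$ as in (a)
exists whenever $\R_+S$ is rational polyhedral.

Section~\ref{sec:good} contains the algebra and
Section~\ref{sec:formula} the integral formula. They are combined in
Section~\ref{sec:proof} to prove Theorem~\ref{thmA}. In
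Section~\ref{sec:applications} we deduce Theorem~\ref{thmB}, the
Oka--Stolzenberg criterion and the rational approximation theorem.

\section{Exponent cones and division by good monomials}\label{sec:good}

We write $\N=\{0,1,2,\ldots\}$ and denote the standard basis of $\R^n$ by
$e_1,\ldots,e_n$. Compact sets are assumed to be nonempty. Since
$tS\subset mS$ for $0\le t\le m$, the space $\cP^S$ is spanned by the
monomials with exponents in
\[
 M=\R_+S\cap\N^n .
\]
We use only that $\R_+S$ is a convex cone. In particular, $M$ contains $0$
and is closed under addition, so $\cP^S$ is a unital algebra.

The first lemma is part of \cite[Lemma~2.1]{VC}. The two unbounded curves
in its proof come from there; we shorten the construction of the exponent.

\begin{lemma}\label{lem:good}
Let $a\in\C^n$, and assume that the set
\[
 X_a=\{z\in\C^n:\ z^\alpha=a^\alpha\ \text{for all }\alpha\in M\}
\]
is bounded. Then some good monomial is nonzero at $a$.
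\end{lemma}

\begin{proof}
Let $E\subset\R^n$ be the span of those $e_i$ for which $a_i\ne0$, so that
$a^\alpha\ne0$ exactly when $\alpha\in E$. If $v\in E$ is orthogonal to
$M\cap E$, then the curve $(a_1e^{tv_1},\ldots,a_ne^{tv_n})$, $t\in\R$,
lies in $X_a$, which forces $v=0$. Hence $M\cap E$ spans $E$. Every
integer vector in $E$ is thus a rational combination of elements of
$M\cap E$, and so has a positive integer multiple that is a difference of
two such elements.

Fix $j$. The line $a+\C e_j$ is not contained in $X_a$, so some $z^\alpha$
with $\alpha\in M$ is nonconstant on it. This means that $\alpha_j\ge1$
and $\alpha-\alpha_je_j\in E$. Write
$m(\alpha-\alpha_je_j)=\beta^j-\gamma$ with an integer $m\ge1$ and
$\beta^j,\gamma\in M\cap E$. Both $\beta^j$ and
$\beta^j+m\alpha_je_j=m\alpha+\gamma$ lie in $M$, so $\beta^j+e_j\in M$ by
convexity. For $\beta=\beta^1+\cdots+\beta^n\in M\cap E$, the monomial
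$z^\beta$ is therefore good and nonzero at $a$.
\end{proof}

The next lemma is the key step. It rests on the fact, also used in
\cite[Lemma~3.1]{VC}, that a high power of a good monomial multiplies any
given polynomial into $\cP^S$.

\begin{lemma}[Division]\label{lem:division}
Let $g$ be a good monomial, let $c\in\C\setminus\{0\}$, and let
$p\in\cP^S$ vanish at $\zeta\in\C^n$. Then
\[
 p\in(\zeta_1-z_1)\cP^S+\cdots+(\zeta_n-z_n)\cP^S+(c-g)\cP^S .
\]
\end{lemma}

\begin{proof}
Expanding $p$ at $\zeta$ gives $p=\sum_j(\zeta_j-z_j)h_j$ with ordinary
polynomials $h_j$. Let $d\ge1$ bound their degrees and put $G=g/c$. For
$|\alpha|\le d$ we have
$G^dz^\alpha=G^{d-|\alpha|}\prod_j(z_jG)^{\alpha_j}\in\cP^S$, so that
$G^dh_j\in\cP^S$. Now $p=G^dp+(1-G^d)p$ reads
\[
 p=\sum_{j=1}^n(\zeta_j-z_j)\,G^dh_j
 +(c-g)\,\frac{(1+G+\cdots+G^{d-1})\,p}{c}. \qedhere
\]
\end{proof}

\begin{example}
The last summand is needed, which is why we shall work on a graph. If no
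$e_j$ lies in $M$, then elements of $\cP^S$ have no linear terms. An
identity $p=\sum_j(\zeta_j-z_j)q_j$ with $p,q_j\in\cP^S$ then forces
$q_j(0)=0$ for all $j$, and hence $p(0)=0$.
\end{example}

\section{An integral formula and a membership criterion}
\label{sec:formula}

We write $\langle\lambda,u\rangle=\sum_{j=1}^N\lambda_ju_j$ and denote
Lebesgue measure on $\C^N$ by $\mu$. For a smooth map $u=(u_1,\ldots,u_N)$
of the variable $\lambda\in\C^N$ we put
\[
 \Delta_u=\det\bigl(\partial u_j/\partial\bar\lambda_k\bigr)_{j,k=1}^N .
\]
The following lemma is the classical Cauchy--Fantappiè formula of Leray
\cite{Leray}, in the form without boundary terms that is used in the
holomorphic functional calculus of Waelbroeck \cite{Wael} and Bourbaki
\cite[Chapter~I, \S4]{Bou}.

\begin{lemma}\label{lem:CF}
Let $V\subset\C^N$ be open, let $L\subset V$ be compact, let $a\in L$, and
let $u:V\to\C^N$ be a smooth map with
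\begin{equation}\label{eq:section}
 \langle\lambda-a,u(\lambda)\rangle=1\qquad(\lambda\in V\setminus L).
\end{equation}
Then $\Delta_u=0$ on $V\setminus L$, and every holomorphic function $F$ on
$V$ satisfies
\[
 F(a)=\frac{N!}{\pi^N}\int_VF\,\Delta_u\,d\mu .
\]
\end{lemma}

\begin{proof}
We may take $a=0$. Differentiating \eqref{eq:section} gives
$\sum_j\lambda_j\,\partial u_j/\partial\bar\lambda_k=0$ for all $k$, so
$\Delta_u=0$ on $V\setminus L$.

We first check the formula for one map. Enlarge $L$ so that it contains a
ball $\{|\lambda|^2\le\varepsilon\}$, choose a smooth function $\varphi$
on $\R$ with $\varphi(t)=1/t$ for $t\ge\varepsilon$, and put
$v(\lambda)=\varphi(|\lambda|^2)\bar\lambda$. Then $v$ satisfies
\eqref{eq:section}, and with $t=|\lambda|^2$ we have
\[
 \Delta_v=\det\bigl(\varphi\,\delta_{jk}
 +\varphi'\,\bar\lambda_j\lambda_k\bigr)
 =\varphi^{N-1}(\varphi+t\varphi').
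\]
The mean of $F$ over the sphere $|\lambda|^2=t\le\varepsilon$ is $F(0)$,
and this sphere encloses the volume $\pi^Nt^N/N!$. Hence
\[
 \frac{N!}{\pi^N}\int_VF\,\Delta_v\,d\mu
 =F(0)\int_0^\varepsilon N(t\varphi)^{N-1}(t\varphi)'\,dt=F(0).
\]

Now let $\chi\in C_c^\infty(V)$ equal $1$ near $L$. Replacing $u$ by
$\chi u+(1-\chi)v$ preserves \eqref{eq:section} and the values of $u$ near
$L$, so it does not change $\Delta_u$. We may therefore assume that $u=v$
outside a compact subset of $V$. Put
$d\lambda=d\lambda_1\wedge\cdots\wedge d\lambda_N$. As
$dF\wedge d\lambda=0$,
\[
 F\,\Delta_u\,d\bar\lambda\wedge d\lambda
 =d\bigl(Fu_1\,du_2\wedge\cdots\wedge du_N\wedge d\lambda\bigr),
\]
and likewise for $v$. The two primitives differ by a form with compact
support in $V$, so Stokes' theorem gives
$\int_VF\Delta_u\,d\mu=\int_VF\Delta_v\,d\mu$.
\end{proof}

When the $w_j$ belong to $A$, the next proposition is the standard
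construction of the functional calculus \cite{Wael,Bou}. What matters for
us is that this assumption can be dropped.

\begin{proposition}\label{prop:criterion}
Let $K\subset\C^n$ be compact, let $A\subset C(K)$ be a closed subalgebra
containing the constants, and let $w$ be a continuous map of $K$ into an
open set $V\subset\C^N$. Assume that for each $\lambda\in V\setminus w(K)$
the equation
\begin{equation}\label{eq:bezout}
 \langle\lambda-w,b\rangle=1\quad\text{on }K
\end{equation}
has a solution $b\in A^N$. Then $F\circ w\in A$ for every holomorphic
function $F$ on $V$.
\end{proposition}

\begin{proof}
If $b$ solves \eqref{eq:bezout} for $\lambda=\xi$, then for all $\lambda$
\[
 \langle\lambda-w,b\rangle=1+\langle\lambda-\xi,b\rangle\in A .
\]
For $\lambda$ near $\xi$ the geometric series inverts this element in $A$,
so $b/(1+\langle\lambda-\xi,b\rangle)\in A^N$ is a solution that depends
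smoothly on $\lambda$. Convex combinations of solutions are solutions,
hence a partition of unity yields a smooth solution
$V\setminus w(K)\to A^N$. Multiply it by a smooth function that is $0$
near $w(K)$ and $1$ outside a compact neighbourhood $L\subset V$ of
$w(K)$. The result is a smooth map $u:V\to A^N$ with
$\langle\lambda-w,u(\lambda)\rangle=1$ for $\lambda\in V\setminus L$.

Since $A$ is a closed algebra, $\Delta_u$ is a continuous map $V\to A$.
For each $z\in K$ apply Lemma~\ref{lem:CF} to $a=w(z)$ and
$\lambda\mapsto u(\lambda)(z)$. We find that $\Delta_u$ vanishes outside
$L$ and that
\[
 F\circ w=\frac{N!}{\pi^N}\int_VF(\lambda)\,\Delta_u(\lambda)\,
 d\mu(\lambda).
\]
The integrand is continuous, compactly supported and $A$-valued, so the
integral lies in $A$.
\end{proof}

\section{Arbitrary cones: proof of the Oka--Weil theorem}\label{sec:proof}

We now pass to the graph of a polynomial map, a device that goes back to
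Oka \cite{Oka}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $f$ be holomorphic on an open set $\Omega\supset K$, and let $A$ be
the closure of $\cP^S|_K$ in $C(K)$. For $\zeta\notin K$ there is
$q\in\cP^S$ with $q(\zeta)=1>\|q\|_K$, and the geometric series inverts
$1-q$ in $A$. Thus
\begin{equation}\label{eq:invertible}
 \text{every $\zeta\in\C^n\setminus K$ is a zero of some $p\in\cP^S$
 that is invertible in $A$.}
\end{equation}
Such a $p$ has no zero on $K$, so $X_a\subset K$ for every $a\in K$. By
Lemma~\ref{lem:good} and compactness, there are good monomials
$g_1,\ldots,g_r$ without a common zero on $K$. Put
\[
 w=(z_1,\ldots,z_n,g_1,\ldots,g_r),\qquad
 V=\Omega\times(\C^r\setminus\{0\})\supset w(K).
\]

Let $\lambda=(\zeta,\eta)\in V\setminus w(K)$, and consider the linear
space
\[
 I=\sum_{j=1}^n(\zeta_j-z_j)\cP^S+\sum_{k=1}^r(\eta_k-g_k)\cP^S .
\]
Some $\eta_k$ is nonzero, so by Lemma~\ref{lem:division} every element of
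$\cP^S$ that vanishes at $\zeta$ lies in $I$. It follows that $I$ contains
a polynomial that is invertible in $A$. Indeed, for $\zeta\notin K$ this
is \eqref{eq:invertible}. For $\zeta\in K$ we have $\eta_l\ne g_l(\zeta)$
for some $l$, and $I$ contains the nonzero constant
\[
 \eta_l-g_l(\zeta)=(\eta_l-g_l)+\bigl(g_l-g_l(\zeta)\bigr).
\]
Multiplying by the inverse, we obtain a solution $b\in A^{n+r}$ of
\eqref{eq:bezout}. Proposition~\ref{prop:criterion}, applied to
$F(\zeta,\eta)=f(\zeta)$, gives $f|_K\in A$.
\end{proof}

\begin{remark}
With heavier tools, the spectral approach of \cite{VC} can also be
completed. By \cite[Remark~4.3]{VC}, the spectrum of $A$ is the disjoint
union of $K$ and the closed set $Z$ of characters that vanish on all good
monomials. Shilov's idempotent theorem \cite[Chapter~III]{Gam}, of which a
special case appears in \cite[Lemma~3.2]{VC}, gives $e\in A$ whose Gelfand
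transform is $0$ on $K$ and $1$ on $Z$. Then $e=0$, so $Z$ is empty and
\cite[Theorem~4.1]{VC} applies. The proof above never has to exclude these
characters, because $V$ omits the set $\{\eta=0\}$.
\end{remark}

\section{Applications: hulls and rational approximation}
\label{sec:applications}

The deductions of Theorems~\ref{thmB} and~\ref{thm:OS} follow those in
\cite[Sections~3, 4 and~6]{VC}. For the first we use two textbook facts
about a commutative unital Banach algebra \cite[Chapter~I]{Gam}: its
characters have norm one, and each proper ideal is annihilated by a
character.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $K$ is $S$-convex, and let $A$ and $g_1,\ldots,g_r$ be as in
Section~\ref{sec:proof}; in particular $K\subset U_S$. By
Theorem~\ref{thmA}, $A$ contains all polynomials. A character $\psi$ of
$A$ acts on them as evaluation at $\zeta=(\psi(z_1),\ldots,\psi(z_n))$,
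and $\zeta\in\widehat K^S=K$ because $\|\psi\|=1$.

(a) Let $K$ be $S$-convex and let $y$ lie in the polynomial hull of
$\Phi(K)$. Then $|Q(y)|\le\|Q\circ\Phi\|_K$ for all polynomials $Q$, so
$(Q\circ\Phi)|_K\mapsto Q(y)$ is well defined and extends to a character
of $A$. Hence $y=\Phi(\zeta)$ with $\zeta\in K$.

Conversely, let $K\subset U_S$, let $\Phi(K)$ be polynomially convex, and
let $\zeta\in\widehat K^S$. Then $\Phi(\zeta)$ lies in the polynomial hull
of $\Phi(K)$, so $\Phi(\zeta)=\Phi(a)$ for some $a\in K$. Choose a good
monomial $g$ with $g(a)\ne0$. Each of $g,z_1g,\ldots,z_ng$ takes the same
value at $\zeta$ and at $a$, whence $\zeta=a\in K$.

(b) No character of $A$ vanishes on all the $g_k$, so they generate the
unit ideal. By density there are $q_k\in\cP^S$ such that $P=\sum_kg_kq_k$
satisfies $\|1-P\|_K<1$. The polynomials $p_0=1-P$ and $p_j=z_jP$,
$1\le j\le n$, lie in $\cP^S$. Choose $c_j>\|p_j\|_K$ with $c_0<1$. On
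$D=\bigcap_j\{|p_j|<c_j\}$ we have $|z_j|<c_j/(1-c_0)$, so $D$ is bounded.
If $\cB$ is the unital algebra generated by the monomials of
$p_0,\ldots,p_n$, then the $\cB$-hull of $K$ is closed in $\C^n$ and
contained in $D$, hence compact.
\end{proof}

The next result contains \cite[Theorem~4]{VC}, whose hypothesis implies
that $\widehat K^S$ is bounded. The argument is due to Stolzenberg
\cite[(1.2)]{Stolz}.

\begin{theorem}\label{thm:OS}
Let $K\subset\C^n$ be a compact set with bounded hull $H=\widehat K^S$.
Then $\zeta\notin H$ if and only if there are $p_t\in\cP^S$, $t\ge0$, with
$p_t(z)$ continuous in $(t,z)$, such that $p_0(\zeta)=0$, every $p_t$ is
zero-free on $K$, and each compact subset of $\C^n$ misses $\{p_t=0\}$ for
all large $t$. The $p_t$ can be taken in a single space $\cP^S_m$.
\end{theorem}

\begin{proof}
If $\zeta\notin H$, take $p_t=q-1-t$ with $q\in\cP^S$ and
$q(\zeta)=1>\|q\|_K$. Conversely, suppose that such a family exists for
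some $\zeta\in H$. The set of $(t,z)\in[0,\infty)\times H$ with $p_t(z)=0$
is nonempty and compact; choose $(\tau,y)$ in it with $\tau$ maximal. For
$t>\tau$, Theorem~\ref{thmA} applies to $1/p_t$ on the compact $S$-convex
set $H$. The inequalities defining $H$ pass to uniform limits on $H$, so
$|p_t(y)|\ge\min_K|p_t|$. Letting $t\downarrow\tau$ gives
$0\ge\min_K|p_\tau|>0$, a contradiction.
\end{proof}

Finally, the rational approximation theorem \cite[Theorem~6.3]{VC} holds
without the additional assumptions made there.

\begin{theorem}\label{thm:rational}
Let $K\subset\C^n$ be compact, and assume that every point outside $K$ is
a zero of some element of $\cP^S$ that has no zero on $K$. Then the
quotients $p/q$, with $p,q\in\cP^S$ and $q$ zero-free on $K$, approximate
uniformly on $K$ every function holomorphic near $K$.
\end{theorem}

\begin{proof}
The closure $A$ of these quotients in $C(K)$ is a closed subalgebra that
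contains $\cP^S|_K$ and satisfies \eqref{eq:invertible}. The proof of
Theorem~\ref{thmA} uses nothing else about $A$ or the compact set $K$.
\end{proof}

\end{document}
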